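# Join the Largest Close Cluster: A Short Proof for Online Metric Correlation Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, Moseley and Newman proved that correlation clustering with metric weights has a deterministic constant-competitive online algorithm. We give a one-page proof of their theorem using a one-line algorithm: each arriving point joins the largest cluster whose average distance to it is at most 1/4. The proof also lowers the competitive ratio from 108048 to 21.

## 1. Introduction

An instance of *metric correlation clustering* is a finite set of points with symmetric distances $d(u,v)\in[0,1]$ that satisfy the triangle inequality. We have $d(v,v)=0$, and distinct points may also be at distance 0. In the usual notation, the weights are $w^-_{uv}=d(u,v)$ and $w^+_{uv}=1-d(u,v)$. A clustering pays $d(u,v)$ for each pair that it puts together and $1-d(u,v)$ for each pair that it separates. Let OPT be the minimum cost of a clustering.

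In the online problem, points arrive in adversarial order, and each reveals its distances to the earlier points. It must then be placed, irrevocably, in an existing cluster or in a new one.

**Previous results.** Correlation clustering was introduced by Bansal, Blum and Chawla [3]. Offline, the metric version has approximation algorithms with small constant factors [1, 5, 7]. Online and without the triangle inequality, the competitive ratio on $n$ points is $\Omega(n)$ [8].

Davies, Moseley and Newman [6, Theorem 1] proved that the metric version has a deterministic $O(1)$-competitive online algorithm, with ratio 108048. Their algorithm uses moving pivots, doubling phases, density tests and cluster deactivation. Its analysis takes nine lemmas and six claims, with several levels of cases. To my knowledge, this is the only previous proof and the best previous ratio. The later work of Azgor et al. [2] obtains ratio $1.21+\varepsilon$ for the special case of consensus clustering, but it uses randomization and allows each point to be relabelled $O(\log n)$ times.

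**The algorithm.** Say that a cluster $C$ *accepts* an arriving point $v$ if

$$\sum_{w\in C} d(v,w)\le \frac{|C|}{4},$$

and that it *rejects* $v$ otherwise. An empty cluster is always available. It accepts every point, and joining it means opening a new cluster.

> **Algorithm.** Each arriving point joins a largest cluster that accepts it.

Ties may be broken in any way, for example by age. The algorithm is deterministic, never moves a point, and places the $t$-th point with $O(t)$ arithmetic operations.

**Theorem.** *For every instance and every arrival order, the cost of the algorithm is at most*

$$21\sum_{\{u,v\}}\min\{d(u,v),\,1-d(u,v)\}\;\le\;21\cdot\mathrm{OPT}.$$

Every prefix of an instance is an instance, so the guarantee holds after every arrival.

**What is new.** The algorithm, its analysis and the constant 21 are new. They give Theorem 1 of [6] in the same model and with no extra assumption. The proof uses no outside result.

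Three ideas are borrowed. Testing an average distance against 1/4 goes back to the offline algorithms of [4, 7]. Favouring larger clusters comes from [6]. So does charging the cost of a point to its own pairs at intermediate distance.

## 2. Proof of the theorem

Every clustering pays at least $\min\{d(u,v),1-d(u,v)\}$ for the pair $\{u,v\}$. This gives the second inequality of the theorem. We prove the first one arrival at a time.

Fix a point $x$, and consider the run of the algorithm up to the arrival of $x$. Let $V$ be the set of earlier points, and let $A\subseteq V$ be the cluster, possibly empty, that $x$ is about to join. Write $\delta(v)=d(x,v)$. For $S\subseteq V$, define

$$\mathrm{in}(S)=\sum_{v\in S}\delta(v),\qquad \mathrm{out}(S)=\sum_{v\in S}\bigl(1-\delta(v)\bigr),\qquad \mathrm{low}(S)=\sum_{v\in S}\min\{\delta(v),1-\delta(v)\}.$$

Thus $\mathrm{in}(S)$ is the cost of putting $x$ with $S$, and $\mathrm{out}(S)=|S|-\mathrm{in}(S)$ is the cost of separating $x$ from $S$. On the pairs between $x$ and $V$, the algorithm pays

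$$\mathrm{cost}(x)=\mathrm{in}(A)+\mathrm{out}(V\setminus A)=2\,\mathrm{in}(A)+\mathrm{out}(V)-|A|. \tag{1}$$

We will show that $\mathrm{cost}(x)\le 21\,\mathrm{low}(V)$.

For a nonempty cluster $C$, let $\mu(C)=\mathrm{in}(C)/|C|$ be its average distance to $x$. Averaging the triangle inequalities $|\delta(v)-\delta(w)|\le d(v,w)\le\delta(v)+\delta(w)$ over $w\in C$ gives

$$C\text{ accepts }v\quad\Longrightarrow\quad |\delta(v)-\mu(C)|\le \tfrac14, \tag{2}$$

$$C\text{ rejects }v\quad\Longrightarrow\quad \delta(v)+\mu(C)>\tfrac14. \tag{3}$$

The first lemma says that every cluster is either cheap for $x$ to join or cheap for $x$ to avoid.

**Lemma 1.** *At every moment before $x$ is placed, every cluster $C$ satisfies*

$$\min\{\mathrm{in}(C),\mathrm{out}(C)\}\le 3\,\mathrm{low}(C).$$

*Proof.* We use induction on $|C|$. The claim is clear if $|C|\le1$. Suppose that it holds for a nonempty cluster $C$, and that $v$ joins $C$.

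If $\mathrm{in}(C)\le\mathrm{out}(C)$, then $\mu(C)\le\frac12$, so $\delta(v)\le\frac34$ by (2). Hence $\delta(v)\le3\min\{\delta(v),1-\delta(v)\}$. Adding this to $\mathrm{in}(C)\le3\,\mathrm{low}(C)$ gives $\mathrm{in}(C\cup\{v\})\le3\,\mathrm{low}(C\cup\{v\})$.

Otherwise $\mu(C)>\frac12$, so $1-\delta(v)\le\frac34$ by (2). The same argument then gives $\mathrm{out}(C\cup\{v\})\le3\,\mathrm{low}(C\cup\{v\})$. ∎

The second lemma says that $A$ is large enough to account for the points near $x$.

**Lemma 2.** $\mathrm{out}(V)\le |A|+15\,\mathrm{low}(V)$.

*Proof.* Call a point $v$ *near* if $\delta(v)\le\frac1{12}$. In particular, $x$ is near. Whenever a near point arrives, up to and including $x$, *mark* all current members of every cluster that rejects it. At the end, split $V$ into three parts.

**(a) The marked points.** Clusters only grow, so the marked points of a cluster are exactly the members it had when it last rejected a near point. The marked points therefore form a disjoint union of sets $C$, each of which was a cluster at a moment when it rejected a near point.

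For such a set, (3) gives $\mu(C)>\frac14-\frac1{12}=\frac16$, so $\mathrm{out}(C)\le5\,\mathrm{in}(C)$. By Lemma 1,

$$\mathrm{out}(C)\le5\min\{\mathrm{in}(C),\mathrm{out}(C)\}\le15\,\mathrm{low}(C).$$

**(b) The unmarked points that are not near.** Each has $\delta(v)>\frac1{12}$, so

$$1-\delta(v)\le11\min\{\delta(v),1-\delta(v)\}.$$

**(c) The unmarked near points.** List them as $v_1,\dots,v_k$ in order of arrival, and put $v_{k+1}=x$. Let $s_i$ be the size of the cluster that $v_i$ joins, just before it joins.

For $i\le k$, when $v_{i+1}$ arrives, the cluster containing $v_i$ has at least $s_i+1$ members. This cluster accepts $v_{i+1}$, since otherwise $v_i$ would be marked. The algorithm chooses a largest accepting cluster, so $s_{i+1}\ge s_i+1$. Hence

$$\mathrm{out}(\{v_1,\dots,v_k\})\le k\le s_{k+1}=|A|.$$

Adding the bounds for the three parts proves the lemma. ∎

Since $A$ accepts $x$, we have $\mathrm{in}(A)\le|A|/4\le\mathrm{out}(A)$. Lemma 1 therefore gives $\mathrm{in}(A)\le3\,\mathrm{low}(A)$. Substituting this and Lemma 2 into (1),

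$$\mathrm{cost}(x)\le6\,\mathrm{low}(A)+15\,\mathrm{low}(V)\le21\,\mathrm{low}(V).$$

Now sum over all $x$. Each pair is counted exactly once on each side, when its later point arrives. This proves the theorem. ∎

## 3. Remarks

The proof above does not depend on these remarks.

**Comparison with the earlier proof.** The analysis in [6] treats three reasons for separating two close points: a pivot moved away, a cluster was deactivated, or another cluster had priority. We have no pivots and no deactivation, so the first two reasons become a single event, rejection, which is part (a) of Lemma 2. The third reason is described in [6] as the most delicate, and it needs a chain of charges from one cluster to the next. Part (c) avoids this by never asking which clusters the unmarked near points joined. By (1), it is enough that there are at most $|A|$ of them. Finally, the induction in Lemma 1 replaces all the arguments that follow a drifting pivot until it lies at an intermediate distance.

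**Consensus clustering.** Given several partitions of the points, let $d(u,v)$ be the fraction of them that separate $u$ and $v$. This is a metric instance, and the cost of a clustering is its average number of pairwise disagreements with the given partitions [2, 7]. The theorem thus gives a deterministic 21-competitive algorithm for online consensus clustering with no relabelling.

**No deterministic algorithm has ratio below 2.** On the segment $[0,1]$, present one point at $\frac14$ and one at $\frac34$. If the algorithm separates them, present $N$ points at $\frac12$. Otherwise, present $N$ points at $0$. In both cases each new point pays at least 1 on its pairs with the first two points, so the algorithm pays at least $N$. In both cases $\mathrm{OPT}\le(N+1)/2$: use a single cluster in the first case, and split off only the point at $\frac34$ in the second. Letting $N\to\infty$ shows that the best deterministic ratio lies between 2 and 21.

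## References

1. N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. *Journal of the ACM* 55(5), 2008.
2. S. R. Azgor, D. Chakraborty, K. Chatterjee, D. Das and T.-L. Nguyen. Consensus clustering: online and fully dynamic. arXiv:2612.11343, 2026.
3. N. Bansal, A. Blum and S. Chawla. Correlation clustering. *Machine Learning* 56, 2004.
4. M. Charikar, V. Guruswami and A. Wirth. Clustering with qualitative information. *Journal of Computer and System Sciences* 71(3), 2005.
5. S. Chawla, K. Makarychev, T. Schramm and G. Yaroslavtsev. Near optimal LP rounding algorithm for correlation clustering on complete and complete $k$-partite graphs. *STOC*, 2015.
6. S. Davies, B. Moseley and H. Newman. Online correlation clustering with metric weights. arXiv:2608.06566, 2026.
7. A. Gionis, H. Mannila and P. Tsaparas. Clustering aggregation. *ACM Transactions on Knowledge Discovery from Data* 1(1), 2007.
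8. C. Mathieu, O. Sankur and W. Schudy. Online correlation clustering. *STACS*, 2010. arXiv:1001.0920.
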